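# Quantum Crystals: the Continuum Threshold and the Mass Gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this note, we analyze the low-energy spectrum of the quantum crystal of Dijkgraaf, Orlando and Reffert, who conjectured that its mass gap is $m^2=J(q^{1/2}+q^{-1/2}-2)$ in all dimensions. By splitting the crystal into XXZ chains, we prove that $m^2$ is exactly the bottom of the essential spectrum, for every dimension and every $0<q<1$. In three dimensions we prove that the mass gap lies between $c\,m^2/\log^2\frac{2}{1-q}$ and $m^2$. It therefore closes as $(1-q)^{2+o(1)}$, with the conjectured exponent.

## 1 Introduction

In this note, we locate the continuum of the quantum crystal in every dimension, and we find the rate at which the three-dimensional mass gap closes as $q\to1$. The model was introduced by Dijkgraaf, Orlando and Reffert [1]. Its states are stacks of boxes in a $d$-dimensional corner, and its ground state gives each stack a probability proportional to $q^{\#\text{boxes}}$. For $d=1$ it is a particle on a half-line. For $d=2$ it is the kink sector of the XXZ ferromagnet, whose gap was computed by Koma and Nachtergaele [2]. In both cases the gap is
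$$m^2=J\left(q^{1/2}+q^{-1/2}-2\right).$$
Numerics for $d=3$ led the authors of [1] to conjecture that the gap $\gamma_d$ equals $m^2$ for all $d$. Later work on this Hamiltonian [3] has concentrated on its algebraic structure.

The rigorous results for $d\ge3$ come from the associated Markov chain. Greenberg, Randall and Streib [4] proved rapid mixing for $q$ small in terms of $d$. Caputo, Martinelli and Toninelli [5] proved that $\gamma_3>0$ for every $q<1$, with no estimate of the dependence on $q$. For the unbiased chain in a finite box of side $L$, Aggarwal and Toninelli [6] recently obtained the mixing time $L^{2+o(1)}$. None of these results gives an exact spectral quantity of the crystal, or its behaviour as $q\to1$.

Our first result identifies the quantity that is independent of the dimension.

> **Theorem 1.** For all $d\ge2$ and $0<q<1$, the essential spectrum of the quantum crystal starts exactly at $m^2$, and it contains the band $[m^2,m^2+4J]$.

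Below $m^2$ there can thus only be isolated eigenvalues of finite multiplicity. Our second result limits how low they can lie in three dimensions.

> **Theorem 2.** There is an absolute constant $c>0$ such that, for all $0<q<1$,
> $$\frac{c\,m^2}{\log^2\frac{2}{1-q}}\le\gamma_3\le m^2 .$$

The crystal has linear size of order $(1-q)^{-1}$, so Theorem 2 says that the dynamical exponent is $z=2$. We do not remove the logarithm.

Theorem 1 combines the XXZ gap with Stanley's decomposition of $P$-partitions [7]. Theorem 2 rests on an exact sum rule, a $q$-analogue of the identity behind the tower moves of Luby, Randall and Sinclair [8] and Wilson [9]. With it we trap the dynamics between two equilibrium measures whose values of $q$ vary in time. Volume-tilted limit shapes play a related role in [6]. Working with the measures themselves lets us avoid any analysis of limit shapes.

Section 2 sets up the Hamiltonian and its stochastic form. Section 3 proves Theorem 1, going through the one- and two-dimensional problems contained in the crystal. Section 4 proves Theorem 2, and Section 5 lists open questions. The free-fermion estimates are in Appendix A.

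## 2 The quantum Hamiltonian

### 2.1 The general framework

Let $\mathbb N=\{0,1,\dots\}$. A *crystal* is a finite set $I\subset\mathbb N^d$ such that $x\in I$ and $y\le x$ imply $y\in I$. We write $\mathrm{add}(I)$ and $\mathrm{rem}(I)$ for the sets of addable and removable boxes, and $N_+$, $N_-$ for their sizes. Let $D_i(I)$ be the number of boxes on the $i$-th axis, and put $D=\max_iD_i$, so that $I\subset[0,D)^d$. For a site $x$ we put $|x|=\sum_i x_i$ and $\|x\|=\max_i x_i$.

At the Rokhsar–Kivelson point, the Hamiltonian of [1] is
$$H|I\rangle=J\big(q^{1/2}N_++q^{-1/2}N_-\big)|I\rangle-J\sum_{x\in\mathrm{add}(I)}|I+x\rangle-J\sum_{x\in\mathrm{rem}(I)}|I-x\rangle .$$
We make it self-adjoint by closing its quadratic form on finite combinations of basis vectors.

The sum $Z_d(r)=\sum_Ir^{|I|}$ is finite for $r<1$. Indeed, a crystal is determined by the multiset of its nonempty slices. Hence $Z_d(r)\le\prod_{S\ne\emptyset}(1-r^{|S|})^{-1}$, with $S$ running over $(d-1)$-dimensional crystals, and the claim follows by induction.

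Let $\mu(I)=q^{|I|}/Z_d(q)$ and write a wave function as $\sqrt\mu\,f$. Then $H$ becomes $-Jq^{-1/2}\mathcal L$ on $L^2(\mu)$, where
$$\mathcal Lf(I)=q\sum_{x\in\mathrm{add}(I)}\nabla_xf(I+x)-\sum_{x\in\mathrm{rem}(I)}\nabla_xf(I),\qquad \nabla_xf(I)=f(I)-f(I-x).$$
The quadratic form of $-\mathcal L$ is
$$\mathcal E(f)=\mu\Big(\sum_{x\in\mathrm{rem}(I)}(\nabla_xf)^2\Big),$$
and the ground state is $f=1$. In these units $m^2$ becomes $g=(1-\sqrt q)^2$. For a function $U$ of the crystal, $\mathcal E\ge U$ will mean that $\mathcal E(f)\ge\mu(Uf^2)$ for all finitely supported real $f$.

### 2.2 The stochastic description

The operator $\mathcal L$ generates a Markov process $I_\tau$ with semigroup $P_\tau$. Each site carries a Poisson clock of rate $q$ for adding its box and one of rate $1$ for removing it. A move is made whenever it is allowed. Since $N_+\le1+d|I|$, there is no explosion.

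Crystals driven by the same clocks stay ordered by inclusion, so $P_\tau$ preserves increasing functions. Similarly, for the orthant $O_y=y+\mathbb N^d$,
$$I_\tau\cap O_y\subset y+\tilde I_\tau . \tag{2.1}$$
Here $\tilde I$ is the process started from $(I_0\cap O_y)-y$ and driven by the clocks in $O_y$. The reason is that boxes missing outside $O_y$ can block an addition inside it, while boxes outside $O_y$ never block a removal.

## 3 The continuum threshold

In this section, the constants $c,C>0$ depend only on $d$ and $q$.

### 3.1 The one-dimensional problem: a single column

We begin with the states that form the band. Put $a_n=q^{-n}\mu(D_d=n)$. Adding a box at the tip of the $d$-th axis maps $\{D_d=n-1\}$ bijectively onto the crystals with $D_d=n$ and a removable tip. Therefore
$$\mu(D_d=n,\ \text{tip not removable})=q^n(a_n-a_{n-1}), \tag{3.1}$$
and $a_n$ is nondecreasing. The complement of the axis is a disjoint union of $d-1$ translated orthants of dimension at most $d$, so $a_n\le Z_d(q)^{d-1}$. Thus $a_n$ has a finite positive limit.

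With $n=D_d(I)$, take $f_M=q^{-n/2}e^{ikn}\,\mathbf 1_{M\le n\le2M}$. Its squared norm is of order $M$. If $M<n<2M$ and the tip is removable, then
$$-\mathcal Lf_M=E_kf_M,\qquad E_k=1+q-2\sqrt q\cos k .$$
In all other cases $|(\mathcal L+E_k)f_M|\le Cq^{-n/2}\mathbf 1_{M-1\le n\le 2M+1}$. The sum of $a_n-a_{n-1}$ telescopes, so (3.1) gives $\|(\mathcal L+E_k)f_M\|\le C$.

The normalized $f_M$ are therefore a Weyl sequence, and $[m^2,m^2+4J]$ lies in the essential spectrum of $H$.

### 3.2 The two-dimensional problem: XXZ chains inside the crystal

We use the following result of [2]. For the XXZ chain of length $L$ with kink boundary fields, the gap in our units is $1+q-2\sqrt q\cos(\pi/L)\ge g$. The sectors of this chain are the Young diagrams in rectangles of half-perimeter $L$. Letting the rectangle grow gives
$$\mathcal E_2(\varphi)\ge g\,\mathrm{Var}_\rho(\varphi),\qquad\rho(\lambda)\propto q^{|\lambda|},$$
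for finitely supported functions $\varphi$ of a Young diagram $\lambda$. By Cauchy–Schwarz, $\rho(\varphi)^2\le\rho(q^{-|\lambda|/2})\,\rho(q^{|\lambda|/2}\varphi^2)$. Hence
$$\mathcal E_2\ge g-Cq^{|\lambda|/2}. \tag{3.2}$$

We now split the $d$-dimensional problem into copies of this one, following [7]. Describe $I$ by its column heights $h(y)$, $y\in\mathbb N^{d-1}$, and fix an order-preserving enumeration of $\mathbb N^{d-1}$ by labels $1,2,\dots$. List the columns as $w_1,w_2,\dots$ by decreasing height, breaking ties by increasing label. This list is compatible with the partial order.

Call $k$ a *descent* if $w_k$ has a larger label than $w_{k+1}$. At a descent the height drops strictly. If $\delta_k$ is the number of descents at positions $\ge k$, then
$$\lambda_k=h(w_k)-\delta_k$$
is a Young diagram. Conversely, for fixed $w$, every Young diagram defines a crystal with list $w$ through this formula. Adding a box to $\lambda$ adds one box to $I$.

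The crystals with a given $w$ therefore form a copy of the two-dimensional problem, with the same weights and rates. All other moves contribute nonnegative terms to $\mathcal E$, and we drop them.

Each distinct positive height is the height of a column whose top box is removable. Thus $\delta_1\le N_-$ and $|\lambda|\ge\lambda_1\ge D_d-N_-$. Applying (3.2) in each copy, and using the symmetry between the axes, we find
$$\mathcal E\ge g-Cq^{(D_i-N_-)_+/2},\qquad i=1,\dots,d. \tag{3.3}$$

To combine the $d$ directions, put $\chi_i=(1+D_i)\big/\big(\sum_j(1+D_j)^2\big)^{1/2}$. Since $\sum_i\chi_i^2=1$, we have the usual localization formula
$$\sum_i\big(\nabla_x(\chi_if)\big)^2=(\nabla_xf)^2+f(I)f(I-x)\sum_i(\nabla_x\chi_i)^2 .$$
At most $2d$ moves from a given crystal change some $D_i$, and each changes the $\chi_i$ by at most $C/(1+D)$. Applying (3.3) to $\chi_if$ gives
$$\mathcal E\ge U_1:=g-C\sum_i\chi_i^2\,q^{(D_i-N_-)_+/2}-\frac C{(1+D)^2}.$$

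If $N_-\le\sqrt D$, then for each $i$ either $\chi_i^2\le9/D$ or $D_i-N_-\ge\sqrt D$. Consequently
$$U_1\ge-C,\qquad U_1\to g\quad\text{as }D\to\infty\text{ with }N_-\le\sqrt D. \tag{3.4}$$

### 3.3 Crystals with many corners

The bound (3.4) says nothing about crystals with many removable boxes. We show that these have large energy.

Fix $y$ and the part of $I$ outside $O_y$, and regard $f$ as a function of $K=I\cap O_y$. Removing the lexicographically last box of $K$ is always allowed. This makes the possible sets $K$ into a tree with root $\emptyset$. Write $A\preceq K$ if $A$ lies on the path from $K$ to the root, and let $\partial f(A)$ be the difference between $f$ at $A$ and at its parent.

If $\emptyset\ne A\preceq K$, then $K\setminus A$ consists of the boxes of $K$ that come after the last box of $A$. The sites of $O_y$ after a given site form $d$ disjoint translated orthants. With $r=\sqrt q$, it follows that
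$$\sum_{K\succeq A}r^{|K|-|A|}\le Z_d(r)^d .$$
Cauchy–Schwarz along the path gives
$$\big(f(K)-f(\emptyset)\big)^2\le\frac1{1-r}\sum_{\emptyset\ne A\preceq K}r^{|A|-|K|}\,\partial f(A)^2 .$$
Multiplying by $q^{|K|}$ and summing, we obtain for any $R'\le\infty$
$$\sum_{|K|\le R'}q^{|K|}\big(f(K)-f(\emptyset)\big)^2\le\frac{Z_d(r)^d}{1-r}\sum_{1\le|A|\le R'}q^{|A|}\,\partial f(A)^2. \tag{3.5}$$

We also have $\sum_{|K|\ge R}q^{|K|}\le r^RZ_d(r)$. Put $v_y=|I\cap O_y|$ and sum over the part of $I$ outside $O_y$. This yields
$$\mu\big(\mathbf 1_{R\le v_y\le R'}f^2\big)\le C\mu\Big(\mathbf 1_{v_y\le R'}\sum_{x\in\mathrm{rem}(I)\cap O_y}(\nabla_xf)^2\Big)+Cq^{R/2}\mu(f^2). \tag{3.6}$$

Now let $R_y=(1+|y|)^\alpha$ with $\alpha=1/(4d^2)$. Take $R=R_y$ and $R'=3dR_y$ in (3.6), multiply by $R_y^{-d}$, and sum over $y$. The last terms are summable.

A box $x$ appears on the right for a given $y$ only if $0\le x_i-y_i<3dR_y$ for all $i$. This forces $R_y\le R_x\le CR_y$, so there are at most $CR_x^d$ such $y$, and their total weight is bounded. Hence
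$$\mathcal E\ge U_2:=c\sum_yR_y^{-d}\,\mathbf 1_{R_y\le v_y\le3dR_y}-C .$$

To count the nonzero terms, consider the *core* $I^\circ=\{y:v_y\ge R_y\}$. It is a crystal contained in $I$, because $v_y$ decreases and $R_y$ increases with $y$. Let $n$ be the number of its removable boxes. Each such box $y$ satisfies
$$R_y\le v_y\le1+\sum_iv_{y+e_i}\le3dR_y .$$
All $y\in I$ have $R_y\le\bar R:=(dD)^\alpha$, so $U_2\ge cn\bar R^{-d}-C$.

Each coordinate of an addable box of $I^\circ$ is either $0$ or one more than the same coordinate of a removable box of $I^\circ$. The core thus has at most $(n+1)^d$ addable boxes. Their orthants cover $I\setminus I^\circ$, and each contains fewer than $\bar R$ boxes of $I$. It follows that
$$N_-\le n+(n+1)^d\bar R\le2(n+1)^d\bar R .$$
If $N_->\sqrt D$, this gives $(n+1)\bar R^{-d}\ge cD^{(1/4-\alpha)/d}$. Consequently
$$U_2\ge-C,\qquad U_2\to\infty\quad\text{as }D\to\infty\text{ with }N_->\sqrt D. \tag{3.7}$$

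### 3.4 The threshold

For $0<\delta<1$ we have $\mathcal E\ge(1-\delta)U_1+\delta U_2$. By (3.4) and (3.7), the right-hand side is at least $g-C\delta$ outside a finite set of crystals, with $C$ independent of $\delta$. So $-\mathcal L$ is bounded below by $g-C\delta$ minus an operator of finite rank. By the min–max principle it has no essential spectrum below $g-C\delta$. Letting $\delta\to0$ and recalling Section 3.1 proves Theorem 1. ∎

*Remark.* The theorem cannot be turned into a statement about the gap, since bound states can occur. For $d\ge3$, give amplitude $(d-1)^{-(n-1)/2}$ to each straight rod of $n\ge1$ boxes. This state has energy $J\big(q^{-1/2}+dq^{1/2}-d/\sqrt{d-1}\big)$, and its squared overlap with the ground state is $O(q)$. As $d/\sqrt{d-1}>2$, it gives $\gamma_d<m^2$ for small $q$. We do not use this below.

## 4 The 3d Hamiltonian

From now on $d=3$, and the constants $c,C$ are absolute. We write $q=e^{-\epsilon}$. Besides $\mu=\mu_\epsilon$, we use the measures
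$$\mu_\beta(I)\propto p^{|I|},\qquad p=e^{-\beta},\quad0<\beta\le1 .$$

### 4.1 A sum rule

Let $h_{ij}$ be the height of the column $(i,j)$, with $h_{ij}=\infty$ if an index is negative. Given all other columns, $h_{ij}$ has weight $p^{h_{ij}}$ on the integers between
$$h^-_{ij}=\max(h_{i+1,j},h_{i,j+1})\qquad\text{and}\qquad h^+_{ij}=\min(h_{i-1,j},h_{i,j-1}).$$
We write $E_{ij}$ for this conditional expectation. For weights $p^h$ on any interval $[a,b]$, summing the geometric series gives
$$\langle p^h\rangle_{[a,b]}=\frac{p^a+p^{b+1}}{1+p}. \tag{4.1}$$
With $Y(h)=1-p^h$, this means $(1+p)E_{ij}Y(h_{ij})=Y(h^-_{ij})+pY(h^+_{ij})$.

Introduce
$$c_{ij}=p^{-\min(i,j)}b_{|i-j|},\qquad b_t=\frac{1+p}{1-p}+t,\qquad G(I)=\sum_{x\in I}p^{\,x_3-\min(x_1,x_2)} .$$
We claim that
$$(1+p)\sum_{i,j}c_{ij}\big(Y(h_{ij})-E_{ij}Y(h_{ij})\big)=(1-p)^2G-pc_{00}. \tag{4.2}$$

To check this, note that $pc_{i+1,j+1}=c_{ij}$, and that $h^-_{ij}$ and $h^+_{i+1,j+1}$ are the maximum and the minimum of the same two heights. The left side is therefore a linear combination of the $Y(h_{ij})$, plus the constant $-pc_{00}$ coming from $h^+_{00}=\infty$. For $t=i-j\geq0$, the coefficient of $Y(h_{ij})$ is
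$$p^{-j}\big[(1+p)b_t-b_{t-1}-pb_{t+1}\big]\quad(t>0),\qquad p^{-j}\big[(1+p)b_0-2pb_1\big]\quad(t=0).$$
Both brackets equal $1-p$, and the case $t<0$ is symmetric. Since $(1-p)G=\sum p^{-\min(i,j)}Y(h_{ij})$, this proves (4.2).

Next we take the covariance of (4.2) with a bounded function $f$. The sums converge absolutely by (4.4) and (4.5) below. Each term gives the conditional covariance of $f$ and $Y(h_{ij})$ in a single column. In it we expand $f$ in the steps $\mathbf 1_{h>k}$, whose coefficients are the increments $\nabla_xf$ at $x=(i,j,k)$. Applying (4.1) to $[a,k]$ and $[k+1,b]$ gives
$$\mathrm{Cov}_{[a,b]}\big(\mathbf 1_{h>k},Y(h)\big)=\mathrm{Prob}(h=k+1)\,\frac{(1-p^{b-k})(p^a-p^{k+1})}{(1-p)(1+p)} .$$
With $[n]=(1-p^n)/(1-p)$, we arrive at the sum rule
$$\mathrm{Cov}_\beta(f,G)=\mu_\beta\Big(\sum_{x\in\mathrm{rem}(I)}\theta_x\nabla_xf\Big), \tag{4.3}$$
where, for a removable box $x$ in the column $(i,j)$,
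$$\theta_x=\frac{1+p+(1-p)|i-j|}{(1-p)^2}\;p^{\,h^-_{ij}-\min(i,j)}\,\big[h^+_{ij}-h_{ij}+1\big]\,\big[h_{ij}-h^-_{ij}\big].$$

### 4.2 Correlations with the volume

The coefficient $\theta_x$ is nonnegative, and we need to show that it is rarely much larger than $\beta^{-2}$. Let $\ell$ be the number of nonzero diagonal heights $h_{jj}$, and put
$$\kappa(i,j,a)=\max\Big\{\min\big(1,p^{(a-\min(i,j))/2}\big),\ \beta|i-j|\Big\}.$$
Appendix A proves the following four estimates:
$$\mu_\beta(z\in I)\le p^{\|z\|}/(1-p)^2, \tag{4.4}$$
$$\mu_\beta(\ell=2/\beta+s)\le e^{-4s-\beta s^2}\qquad(s\ge0), \tag{4.5}$$
$$\mu_\beta\big(h^-_{ij}=a,\ h^+_{ij}\ge a+n\big)\le\frac2{1-p}\,e^{-n\kappa(i,j,a)/15}\qquad(1\le n\le1/\beta), \tag{4.6}$$
$$\mu_\beta\big([0,L)^3\not\subset I\big)\le e^{-L}\qquad(\beta=1/(100L),\ L\in\mathbb N,\ L\ge1). \tag{4.7}$$

Write $n_{ij}=\min(h^+_{ij}-h^-_{ij},\lfloor1/\beta\rfloor)$ and $\kappa_{ij}=\kappa(i,j,h^-_{ij})$. Both $q$-numbers in $\theta_x$ are at most $4n_{ij}$. A nonempty column has $\min(i,j)<\ell$, and therefore
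$$(1+\beta|i-j|)\,p^{\,h^-_{ij}-\min(i,j)}\le2p^{-\ell}\kappa_{ij}^2 .$$
It follows that
$$\theta_x\le C\beta^{-2}p^{-\ell}(n_{ij}\kappa_{ij})^2. \tag{4.8}$$

Given $M\ge1$, call a crystal *regular* if

- $D\le M/\beta$,
- $\ell\le2/\beta+\sqrt{M/\beta}$,
- $n_{ij}\kappa_{ij}\le M$ for all nonempty columns.

By (4.4)–(4.6) and a union bound over $i,j,a\le M/\beta$ and $n\le1/\beta$, the irregular crystals have probability at most $C\beta^{-5}e^{-M/20}$. On regular crystals, (4.8) gives $\theta_x\le C\beta^{-2}M^2e^{\sqrt{\beta M}}$.

For every crystal, (4.8) gives $\sum_x\theta_x\le C\beta^{-4}(1+D)^4p^{-\ell}$. By (4.4) and (4.5) we have $\mu_\beta((1+D)^{12})\le C\beta^{-C}$ and $\mu_\beta(p^{-3\ell})\le C$. Hölder's inequality then bounds the mean of $\sum_x\theta_x$ over irregular crystals by $C\beta^{-C}e^{-M/60}$.

Now let $f$ be increasing with values in $[0,1]$, so that $0\le\nabla_xf\le1$. Let $G_1,G_2,G_3$ be the images of $G$ under cyclic permutations of the axes. A box has weight at least $1$ in the function for which its smallest coordinate plays the role of $x_3$. Hence $G_1+G_2+G_3-|I|$ is increasing.

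Crystals form a distributive lattice on which $\mu_\beta$ is log-modular. By the FKG inequality [10], applied in a cube whose side tends to infinity, increasing functions are positively correlated. Thus $\mathrm{Cov}_\beta(f,|I|)\le\sum_k\mathrm{Cov}_\beta(f,G_k)$. Applying (4.3) in each direction gives the main estimate:
$$\mathrm{Cov}_\beta(f,|I|)\le C\beta^{-2}M^2e^{\sqrt{\beta M}}\,\mathcal F_\beta(f)+C\beta^{-C}e^{-M/60}, \tag{4.9}$$
where $\mathcal F_\beta(f)=\mu_\beta\big(\sum_{x\in\mathrm{rem}(I)}\nabla_xf\big)$.

### 4.3 Relaxation of small crystals

Take $\epsilon$ sufficiently small and put
$$\Lambda=\log(1/\epsilon),\qquad L=\lceil200\Lambda/\epsilon\rceil,\qquad\beta_0=1/(100L).$$
Choose $M$ to be a large constant multiple of $\Lambda$. For $\beta_0\le\beta\le1$, (4.9) becomes
$$\mathrm{Cov}_\beta(f,|I|)\le\Theta(\beta)\mathcal F_\beta(f)+\epsilon^8,\qquad\Theta(\beta)=C\Lambda^2(\beta^{-2}+\epsilon^{-2}). \tag{4.10}$$
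Indeed, $e^{\sqrt{\beta M}}$ is bounded when $\beta\le1/\Lambda$, and otherwise $\beta^{-2}e^{\sqrt{\beta M}}\le\epsilon^{-2}$.

The two quantities in (4.10) describe a change of $\beta$ and the time evolution:
$$\partial_\beta\,\mu_\beta(f)=-\mathrm{Cov}_\beta(f,|I|),\qquad\mu_\beta(\mathcal Lf)=(e^{\beta-\epsilon}-1)\mathcal F_\beta(f).$$
We therefore let $\beta$ move towards $\epsilon$ according to
$$\dot\beta=\frac{1-e^{\beta-\epsilon}}{\Theta(\beta)},\qquad\beta(0)=\beta_0\ \text{ or }\ \beta(0)=1 .$$

From $\beta_0$, the time needed to reach $\epsilon/2$ is at most $C\Lambda^2/(\epsilon\beta_0)$. On $[\epsilon/2,1]$, the distance $|\beta-\epsilon|$ decays at rate at least $c\epsilon^2/\Lambda^2$. For both initial values we thus have $|\beta(T)-\epsilon|\le\epsilon^{12}$ at a time
$$T=C\Lambda^3\epsilon^{-2}.$$
MacMahon's formula gives $\mu_\beta(|I|)\le C\beta^{-3}$, so $|\mu_{\beta(T)}(f)-\mu(f)|\le\epsilon^8$.

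The function $f_\tau=P_{T-\tau}f$ is increasing with values in $[0,1]$, and $|\mathcal Lf_\tau|\le C(1+|I|)$. We may therefore differentiate under the sum:
$$\frac d{d\tau}\mu_{\beta(\tau)}(f_\tau)=-\dot\beta\,\big[\mathrm{Cov}_\beta(f_\tau,|I|)-\Theta(\beta)\mathcal F_\beta(f_\tau)\big].$$
The bracket is at most $\epsilon^8$ by (4.10). Integrating with $\dot\beta>0$ and with $\dot\beta<0$ gives, respectively,
$$\mu_{\beta_0}(P_Tf)\le\mu(f)+2\epsilon^8,\qquad\mu_1(P_Tf)\ge\mu(f)-2\epsilon^8. \tag{4.11}$$

By (4.7) and monotonicity, the first inequality implies $P_Tf(I)\le\mu(f)+3\epsilon^8$ whenever $D(I)\le L$. Insert this into the second inequality for all nonempty crystals with $D\le L$. Since $\mu_1(D>L)\le\epsilon^8$ and $\mu_1(\emptyset)$ is a positive constant, we get $P_Tf(\emptyset)\ge\mu(f)-C\epsilon^8$. Hence
$$|P_Tf(I)-\mu(f)|\le\epsilon^7\qquad\text{for }D(I)\le L\text{ and increasing }0\le f\le1. \tag{4.12}$$

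Any two crystals with $D\le L$ stay between the processes started from $\emptyset$ and from $[0,L)^3$. Apply (4.12) to $\mathbf 1_{D>L}$, and to $\mathbf 1_{z\in I}$ for each $z\in[0,L)^3$. With common clocks, we obtain
$$\mathrm{Prob}(I_T\ne I'_T)\le\mu(D>L)+\epsilon^7+2L^3\epsilon^7\le\epsilon. \tag{4.13}$$

### 4.4 The mass gap

It remains to control arbitrarily large crystals. In the spirit of the exponential metrics of [4], put
$$V(I)=\sum_{z\in I}e^{\epsilon|z|/6}.$$
By (4.4), $\mu(V)<\infty$. We estimate
$$P_TV(I)=\sum_ze^{\epsilon|z|/6}\,\mathrm{Prob}(z\in I_T).$$

Let $n=\lceil30\Lambda/\epsilon\rceil$. The sites with $\|z\|<n$ contribute at most $n^3e^{\epsilon n/2}\le\epsilon^{-19}/2$. For every other $z$, choose $i$ with $z_i\ge n$ and put $y=z-ne_i$. There are three cases.

1. **The box $y+2ne_j$ lies in $I$ for some $j$.** This box has coordinate sum $|z|+n$, and it arises from at most nine sites $z$. These sites contribute at most $9e^{-\epsilon n/6}V(I)\le9\epsilon^5V(I)$.

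2. **Case 1 fails and $y\in I$.** The crystal $(I\cap O_y)-y$ has $D\le2n\le L$. By (2.1), (4.12) and (4.4), $\mathrm{Prob}(z\in I_T)\le2\epsilon^7$. These sites contribute at most $6\epsilon^7e^{\epsilon n/6}V(I)\le C\epsilon^2V(I)$.

3. **The box $y$ is not in $I$.** There is an addable box $y'\le y$, and $I\cap O_{y'}$ is empty. The process started from $\emptyset$ stays below the stationary one, so (2.1) and (4.4) give $\mathrm{Prob}(z\in I_T)\le q^{\|z-y'\|}/(1-q)^2$. Since $\|z-y'\|\ge n$, these sites contribute at most
$$\sum_{y'\in\mathrm{add}(I)}e^{\epsilon|y'|/6}\sum_{\|v\|\ge n}\frac{e^{-\epsilon\|v\|/2}}{(1-q)^2}\le\big(1+4V(I)\big)\,C\epsilon^{-5}e^{-\epsilon n/4}\le C\epsilon^2\big(1+V(I)\big).$$

Adding the contributions, we find
$$P_TV\le\epsilon V+\epsilon^{-19}. \tag{4.14}$$

We conclude by Harris's argument, in the form given in [11]. Put $B=\epsilon^{-20}$ and
$$\varrho(I,I')=\big(B+V(I)+V(I')\big)\mathbf 1_{I\ne I'} .$$
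For $I\ne I'$, (4.14) gives
$$\mathbb E\,\varrho(I_T,I'_T)\le B\,\mathrm{Prob}(I_T\ne I'_T)+\epsilon\big(V(I)+V(I')\big)+2\epsilon B .$$
If $V(I)+V(I')\le\epsilon^{-21}$, both crystals have $D\le L$, and the first term is at most $\epsilon B$ by (4.13). Otherwise it is at most $B<\epsilon(V(I)+V(I'))$. In both cases $\mathbb E\,\varrho(I_T,I'_T)\le3\epsilon\,\varrho(I,I')$.

Iterating and averaging over $I'\sim\mu$, we obtain for every bounded $f$ with $\mu(f)=0$
$$\mu(f\,P_{kT}f)\le2\|f\|_\infty^2\big(B+2\mu(V)\big)(3\epsilon)^k,\qquad k=1,2,\dots$$
Such $f$ are dense in the orthogonal complement of the ground state. By the spectral theorem, the gap of $-\mathcal L$ is at least
$$\frac1T\log\frac1{3\epsilon}\ge\frac{c\,\epsilon^2}{\Lambda^2}.$$
Since $g\le\epsilon^2/4$, this is the lower bound of Theorem 2 for $q$ above some absolute constant $q_0<1$.

For $q\le q_0$, use (3.5) with $y=0$ and $R'=\infty$. It bounds the gap of $-\mathcal L$ below by $(1-\sqrt{q_0})/Z_3(\sqrt{q_0})^3$, which suffices because $g\le1$. The upper bound follows from Theorem 1. This proves Theorem 2. ∎

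## 5 Conclusions

We have shown that the mass $m^2$ of the one- and two-dimensional crystals is the exact continuum threshold in all dimensions. The band above it describes the tip of a long column moving along an axis. In three dimensions, $m^2$ also gives the mass gap up to a squared logarithm, which fixes the dynamical exponent at $z=2$.

Several questions remain. The logarithm in Theorem 2 enters through (4.8), where we bound the range $h^+_{ij}-h^-_{ij}$ by its largest typical value over the whole crystal. We expect that it can be removed, so that $\gamma_3/m^2$ is bounded away from zero. We have not determined the number of eigenvalues below the threshold. Finally, the sum rule (4.3) is special to plane partitions, and our method does not give the exponent of $\gamma_d$ for $d\ge4$.

## A Free-fermion estimates

In this appendix we prove (4.4)–(4.7).

**Proof of (4.4).** MacMahon's formula for bounded height [12] gives
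$$\mu_\beta(D_3\le n)=\prod_{k\ge1}(1-p^{n+k})^k\ge1-\frac{p^{n+1}}{(1-p)^2}.$$
If $z\in I$, then $D_i>\|z\|$ for an axis $i$ with $z_i=\|z\|$. The bound follows by symmetry.

**Diagonal slices.** Fix $t\ge0$ and consider the Young diagram $\nu=(h_{t,0},h_{t+1,1},\dots)$. By [13], its law is the Schur measure
$$\mathsf P(\nu)\propto p^{(t+1)|\nu|}s_\nu^2,\qquad s_\nu:=s_\nu(1,p,p^2,\dots)=\frac{p^{\sum_r(r-1)\nu_r}}{\prod_{\square\in\nu}(1-p^{\mathrm{hook}(\square)})}. \tag{A.1}$$
By [14], the fermion positions $\nu_r-r$, $r\ge1$, form a determinantal process on $\mathbb Z$ with kernel
$$\mathsf K(u,v)=\sum_{k\ge1}F_{u+k}F_{v+k},\qquad F(z)=\sum_nF_nz^n=\prod_{i\ge0}\frac{1-\xi p^i/z}{1-\xi p^iz},\qquad\xi=p^{(t+1)/2}.$$

**Proof of (4.5).** Take $t=0$, and let $\nu$ have exactly $j\ge1$ rows. Delete its first column to obtain $\nu^-$. The deleted hook lengths are distinct and the others are unchanged. By (A.1),
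$$\mathsf P(\nu)\le p^{j^2}\prod_{k\ge1}(1-p^k)^{-2}\,\mathsf P(\nu^-).$$
We also have
$$-\sum_k\log(1-p^k)=\sum_k\frac1{k(e^{\beta k}-1)}\le\frac{\pi^2}{6\beta}.$$
Hence $\mu_\beta(\ell=j)\le e^{-\beta j^2+4/\beta}$, which is (4.5).

**The kernel in a window.** Since $|F|=1$ on the unit circle, the vectors $\phi_k(u)=F_{u+k}$, $k\in\mathbb Z$, form an orthonormal basis of $\ell^2(\mathbb Z)$. The kernel $\mathsf K$ is the projection onto those with $k\ge1$.

Put $\eta=p^{t/2}$. The identity $F(pz)=(1-\xi/(pz))(1-\xi z)F(z)$ gives
$$p^k\phi_k(u)=p^{-u}(1+\eta^2)\phi_k(u)-\xi p^{-u}\phi_k(u-1)-\xi p^{-u-1}\phi_k(u+1).$$
Thus the $\phi_k$ are eigenvectors of a symmetric tridiagonal matrix, with eigenvalues $p^k$. These eigenvalues are at least $1$ for $k\le0$. For finitely supported $\varphi$ and $\psi(u)=p^{-u/2}\varphi(u)$, it follows that
$$\langle\varphi,(1-\mathsf K)\varphi\rangle\le\sum_kp^k\langle\phi_k,\varphi\rangle^2=\sum_u\big(\psi(u)-\eta\psi(u-1)\big)^2. \tag{A.2}$$

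Let $\varphi$ be supported in a window $W=\{u_0,\dots,u_0+n-1\}$ with $n\le1/\beta$. Then $\|\psi\|^2\le e\,p^{-u_0}\|\varphi\|^2$. As a form in $\psi$, the right side of (A.2) has eigenvalues
$$1+\eta^2-2\eta\cos\frac{\pi k}{n+1}\le\Big(\frac{\beta t}2\Big)^2+\Big(\frac{\pi k}n\Big)^2,\qquad k=1,\dots,n .$$
Put $\sigma=\min(1,p^{u_0/2})$, and let $\mathsf K_W$ be the restriction of $\mathsf K$ to $W$. Since $e(1/16+\pi^2/100)<1/2$, the min–max principle shows that
$$\beta t\le\sigma/2\quad\Longrightarrow\quad\mathsf K_W\text{ has at least }\lfloor\sigma n/10\rfloor\text{ eigenvalues}\ge\tfrac12. \tag{A.3}$$

**Proof of (4.7).** Take $t=0$, $u_0=0$ and $n=100L$. Let $X$ be the number of fermions in $W$. By (A.3),
$$\mathbb E\,2^{-X}=\det(1-\mathsf K_W/2)\le(3/4)^{10L}.$$
So $\mathrm{Prob}(X<L)\le2^L(3/4)^{10L}\le e^{-L}$. If $X\ge L$, then $h_{L-1,L-1}=\nu_L\ge L$, and the crystal contains $[0,L)^3$.

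**Proof of (4.6).** By symmetry we may assume $t=i-j\ge0$. Given the other columns, $h_{ij}$ equals $h^-_{ij}$ with probability at least $1-p$. It therefore suffices to bound the probability of
$$S=\{h_{ij}=a,\ h^+_{ij}\ge a+n\}$$
by $2e^{-n\kappa/15}$. Take $u_0=a-j$, so that $\kappa=\max(\sigma,\beta t)$.

Suppose first that $\beta t\le\sigma/2$. On $S$ we have $\nu_{j+1}=a$, and $\nu_j\ge a+n$ if $j\ge1$. Thus $W$ contains no fermion, and (A.3) gives
$$\mu_\beta(S)\le\det(1-\mathsf K_W)\le2^{-\lfloor\sigma n/10\rfloor}\le2e^{-n\kappa/15}.$$

Suppose now that $\beta t>\sigma/2$. Write $\mathsf P(\nu)=p^{|\nu|}w_<(\nu)w_>(\nu)$. Here $w_>$ and $w_<$ are the total weights of the compatible fillings of the diagonals with index larger and smaller than $t$, and the normalization is included in $w_<$. The branching rule for Schur functions gives $w_>(\nu)=s_\nu$. Then (A.1) gives $w_<(\nu)\propto p^{t|\nu|}s_\nu$.

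On $S$, the diagonals with index smaller than $t$ are also compatible with the diagram $\nu'$ obtained by adding $n$ boxes to row $j+1$ of $\nu$. The map $\nu\mapsto\nu'$ is injective, so Cauchy–Schwarz gives
$$\mu_\beta(S)\le\sum_\nu p^{|\nu|}w_<(\nu')w_>(\nu)=p^{(t-1)n/2}\sum_\nu\sqrt{\mathsf P(\nu)\mathsf P(\nu')}\le p^{(t-1)n/2}.$$
Since $\beta n\le1$ and $\kappa\le2\beta t$, this is at most $2e^{-n\kappa/4}$. ∎

## References

[1] R. Dijkgraaf, D. Orlando and S. Reffert, *Quantum crystals and spin chains*, arXiv:0803.1927.

[2] T. Koma and B. Nachtergaele, *The spectral gap of the ferromagnetic XXZ chain*, Lett. Math. Phys. 40 (1997) 1–16.

[3] T. Araujo, D. Orlando and S. Reffert, *Quantum crystals, Kagome lattice and plane partitions fermion-boson duality*, arXiv:2005.09103; T. Araujo, *Towards Yang-Baxter integrability of quantum crystal melting: From Kagome lattice to vertex models*, arXiv:2009.06812.

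[4] S. Greenberg, D. Randall and A. P. Streib, *Sampling biased monotonic surfaces using exponential metrics*, arXiv:1704.07322.

[5] P. Caputo, F. Martinelli and F. L. Toninelli, *Convergence to equilibrium of biased plane partitions*, arXiv:0903.5079.

[6] A. Aggarwal and F. Toninelli, *Mixing times for Glauber dynamics of lozenge tilings of the hexagon*, arXiv:2605.26664.

[7] R. P. Stanley, *Ordered structures and partitions*, Mem. Amer. Math. Soc. 119 (1972).

[8] M. Luby, D. Randall and A. Sinclair, *Markov chain algorithms for planar lattice structures*, SIAM J. Comput. 31 (2001) 167–192.

[9] D. B. Wilson, *Mixing times of lozenge tiling and card shuffling Markov chains*, Ann. Appl. Probab. 14 (2004) 274–325.

[10] C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, *Correlation inequalities on some partially ordered sets*, Commun. Math. Phys. 22 (1971) 89–103.

[11] M. Hairer and J. C. Mattingly, *Yet another look at Harris' ergodic theorem for Markov chains*, arXiv:0810.2777.

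[12] R. P. Stanley, *Enumerative Combinatorics*, vol. 2, Sections 7.20–7.21.

[13] A. Okounkov and N. Reshetikhin, *Correlation function of Schur process with application to local geometry of a random 3-dimensional Young diagram*, J. Amer. Math. Soc. 16 (2003) 581–603.

[14] A. Okounkov, *Infinite wedge and random partitions*, Selecta Math. 7 (2001) 57–81.
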